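\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{nopropn}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\T}{\mathrm{T}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ee}{\mathfrak{e}}
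\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hatt}{\widehat{t}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title[Homological dimension for all groups and all primes]{Homological dimension of simple pro-$p$-Iwahori--Hecke modules:\\ all groups and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the pro-$p$-Iwahori--Hecke algebra, over an algebraically closed field of characteristic $p$, of an arbitrary connected reductive group $G$ over a local field of residual characteristic $p$. We determine which simple $\cH$-modules have finite projective dimension, and show that this dimension is then the relative rank of $G$. Kozio\l{} classified these modules when $G$ is split and $\pi_1(G)$ has no $p$-torsion. In general there is exactly one further obstruction, the $p$-torsion of an explicit abelian group attached to the supersingular support. When it is the only obstruction present, its rank governs the growth of the Ext-algebra of the module.
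\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of residual characteristic $p$, let $G$ be a connected reductive group over $F$, and let $k$ be an algebraically closed field of characteristic $p$. A nonzero smooth $k$-representation of $G$ has nonzero vectors fixed by a pro-$p$-Iwahori subgroup $I(1)$, and these form a right module over $\cH = k[I(1)\backslash G/I(1)]$. The structure of $\cH$ \cite{vig1} and its simple modules \cite{ollivier,vig3,abe} are known for all $G$ and $p$. The simple modules are the $I(P,\nn,Q)$, where $P$ is a standard parabolic subgroup with Levi factor $M$, $\nn$ is a simple supersingular module over the Hecke algebra $\cH_M$ of $M$, and $Q$ lies between $P$ and a parabolic subgroup $P(\nn)$ determined by $\nn$.

Their homological dimensions are known in less generality. For split $G$, Ollivier and Schneider \cite{os} proved that $\cH$ is Gorenstein and usually of infinite global dimension. Kozio\l{} \cite{koziol} then classified the simple modules of finite projective dimension, assuming that $G$ is split and $p\nmid|\pi_1(G)_\tor|$. Under these hypotheses $I(P,\nn,Q)$ has finite projective dimension if and only if $\nn$ does, and this is equivalent to conditions (a) and (b) below. He observed that the statement fails for $\mathrm{PGL}_2$ when $p=2$ \cite[Ex.~6.2]{koziol}. His hypotheses remain in force in the results on finite length modules in \cite[Thm.~1(ii)]{dupre}, where Dupr\'e studies the homotopy category of $\cH$-modules, whose zero objects are the modules of finite projective dimension. For general $G$, Abe \cite{abe:ext} reduced the computation of Ext groups between simple modules to the supersingular case for certain generic algebras, and computed $\Ext^1$.

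The purpose of this note is to complete the classification, with no hypothesis on $G$ or $p$. We describe the results in the order in which they are proved.

\medskip

Section \ref{notation} fixes notation, and Section \ref{prelim} treats the finite-dimensional subalgebras of $\cH$ attached to facets. In Section \ref{resns} we combine the Ollivier--Schneider resolution with the cohomology of the group of length zero elements, and obtain the following (Proposition \ref{gor}).

\begin{nopropn}
The projective dimension of a nonzero finite-dimensional $\cH$-module is either infinite or equal to the $F$-rank of $G$.
\end{nopropn}

This was known for split semisimple groups \cite[Cor.~6.12]{os}. For other split groups it was known for modules with a central character, provided $p$ is prime to the order of the fundamental group of $G$ modulo its connected center \cite[Prop.~9.5]{koziol}; this excludes $\mathrm{GL}_n$ when $p\mid n$.

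In Section \ref{simple} we recall the classification of simple modules and introduce the invariant which controls the answer. Let $Z$ be the minimal Levi subgroup, $Z_0$ its parahoric subgroup, $\Lambda = Z/Z_0$, and $Z_\kappa = Z_0/(Z_0\cap I(1))$. Choose a character $\xi$ of $Z_\kappa$ occurring in $\nn$, and let $\Lambda_\xi$ be its stabilizer in $\Lambda$. Let $\Pi_\nn$ be the set of simple roots of the Levi factor of $P(\nn)$ which are not roots of $M$. Their coroots lie in $\Lambda_\xi$, and we set
$$\pi_1(\nn) := \Lambda_\xi/\bbZ\Pi_\nn^\vee .$$
For split $G$, this is the algebraic fundamental group of the Levi subgroup with simple roots $\Pi_\nn$.

Section \ref{steinberg} shows that a group of symmetries of an alcove has fixed points of nonzero reduced Euler characteristic on every type-selected subcomplex of the finite Coxeter complex. As a result, $p$-torsion in $\pi_1(\nn)$ can be detected on $I(P,\nn,Q)$ for every $Q$. We study supersingular modules and their extensions in Section \ref{ssing}, and in Section \ref{coind} we prove the main result.

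\begin{thmA}
Let $G$ and $p$ be arbitrary, and let $\mm = I(P,\nn,Q)$ be a simple $\cH$-module. Then $\mm$ has finite projective dimension if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] every irreducible component of the relative root system of $M$ has rank one;
\item[(b)] $\xi(c_{\hs})\neq 0$ for every simple affine reflection $s$ of $M$, where $c_{\hs}\in k[Z_\kappa]$ is the coefficient of the corresponding quadratic relation in $\cH_M$;
\item[(c)] $\pi_1(\nn)$ has no element of order $p$.
\end{itemize}
In that case the projective dimension of $\mm$ equals the $F$-rank of $G$.
\end{thmA}

Condition (c) is automatic under the hypotheses of \cite{koziol}. In general, finiteness is still independent of $Q$, but it is no longer equivalent to finiteness for $\nn$. We can also measure the failure of (c).

\begin{thmB}
Suppose that \textup{(a)} and \textup{(b)} hold, and that $\rho := \dim_{\bbF_p}\pi_1(\nn)[p]$ is positive. Then $\Ext^*_\cH(\mm,\mm)$ contains a polynomial algebra on $\rho$ generators of degree $2$, and $\dim\Ext^n_\cH(\uu,\mm) = O(n^{\rho-1})$ for every finite-dimensional $\cH$-module $\uu$.
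\end{thmB}

Finally, Section \ref{comp} makes the criterion explicit for split groups, for some nonsplit groups, and for the Iwahori--Hecke algebra.

The strategy of testing projectivity on facets of codimension one and two, and of passing through coinduction by means of its exact left adjoint, is taken from \cite{koziol}. Other borrowed ideas are attributed where they appear.

\section{Notation}\label{notation}

The facts recalled in this section can be found in \cite[\S\S 3--4]{vig1}; see \cite[\S 2]{abe:ext} and \cite[\S 3.1]{ahv} for summaries.

\subsection{General notation}
We do not distinguish algebraic groups from their $F$-points. Modules are right modules, and $\pd$ and $\id$ stand for projective and injective dimension. Fix a maximal split torus of $G$, with centralizer $Z$ and normalizer $\cN$. Its dimension $d$ is the $F$-rank of $G$.

Let $V$ be the corresponding apartment of the semisimple building, and $r:=\dim V$. Fix a chamber $C\subset V$ and a special vertex of $\overline{C}$, which we take as the origin. There is a reduced root system $\Phi\subset V^*$, whose elements are proportional to the relative roots, such that the walls are the hyperplanes $\alpha = n$ with $\alpha\in\Phi$, $n\in\bbZ$. Let $\Phi^+$ be the set of roots positive on $C$, and $\Pi$ its basis. Parabolic and Levi subgroups are always standard with respect to $\Pi$. For $\Theta\subset\Pi$ we have a root subsystem $\Phi_\Theta$ and a Levi subgroup $M_\Theta$. Objects attached to a Levi subgroup $M$ in place of $G$ carry an index $M$.

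\subsection{Weyl groups}
Let $I(1)$ be the pro-$p$-Iwahori subgroup attached to $C$, let $Z_0$ be the parahoric subgroup of $Z$, and put $Z_1:=Z_0\cap I(1)$. Set
$$W_0 := \cN/Z,\qquad W := \cN/Z_0,\qquad \tW := \cN/Z_1,\qquad \Lambda := Z/Z_0,\qquad Z_\kappa := Z_0/Z_1 .$$
The group $Z_\kappa$ is finite abelian of order prime to $p$, and $W = \tW/Z_\kappa$ acts on it by conjugation. We write $\widetilde{X}$ for the preimage in $\tW$ of $X\subset W$, and $\hw$ for a lift of $w\in W$.

We have $W = \Lambda\rtimes W_0$, where $W_0$ acts on $V$ as the Weyl group of $\Phi$. The group $\Lambda$ is finitely generated abelian of rank $d$, and $\lambda\in\Lambda$ acts on $V$ as translation by a coweight $\nu(\lambda)$. We also have $W = W_\aff\rtimes\Omega$. Here $\Omega$ is the stabilizer of $C$, and $W_\aff$ acts faithfully on $V$ as the affine Weyl group of $\Phi$; it is a Coxeter group on the set $S$ of reflections in the walls of $C$. We use $\nu$ to identify $\Lambda\cap W_\aff$ with the coroot lattice $\bbZ\Pi^\vee$. Thus
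$$\Omega\cong\Lambda/\bbZ\Pi^\vee, \qquad\text{and}\qquad \Omega = \Omega_\tor\times\Omega_\free \text{ with } \Omega_\free\cong\bbZ^{d-r}.$$
For $w$ in $W$ or $\tW$, the length $\ell(w)$ is the number of walls separating $C$ from $wC$.

For $\Theta\subset\Pi$, let $W_\Theta\subset W_0$ be the Weyl group of $\Phi_\Theta$. If $M=M_\Theta$, then $W_M = \Lambda\rtimes W_\Theta$, $W_{M,\aff} = \bbZ\Theta^\vee\rtimes W_\Theta$ and $\Omega_M\cong\Lambda/\bbZ\Theta^\vee$. Let $M'$ be the group generated by the root subgroups of $M$, and let $\cW_\Theta$ be the image of $\cN\cap M'$ in $\tW$. It maps onto $W_{M,\aff}$.

\subsection{Hecke algebras}
The algebra $\cH$ has a basis $(\T_w)_{w\in\tW}$, with
$$\T_w\T_{w'} = \T_{ww'}\ \text{ if }\ell(ww') = \ell(w)+\ell(w'),\qquad \T_{\hs}^2 = c_{\hs}\T_{\hs}\ \text{ for }\hs\in\widetilde{S}.$$
In particular it contains the group algebra $k[\tOmega]$. The elements $c_{\hs}\in k[Z_\kappa]$ have augmentation $-1$ and satisfy
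\begin{equation}\label{cs}
c_{z\hs} = zc_{\hs}\quad(z\in Z_\kappa),\qquad c_{w\hs w^{-1}} = wc_{\hs}w^{-1}\quad(w\in\tW,\ w\hs w^{-1}\in\widetilde{S}).
\end{equation}
There is a second basis $(\T^*_w)$ satisfying the same braid relations, with $\T^*_w=\T_w$ for $w\in\tOmega$ and $\T^*_{\hs} = \T_{\hs}-c_{\hs}$. We have $\T_{\hs}\T^*_{\hs} = \T^*_{\hs}\T_{\hs} = 0$. The map $\iota:\T_w\mapsto(-1)^{\ell(w)}\T_w^*$ is an involutive automorphism of $\cH$, and $\T_w\mapsto\T_{w^{-1}}$ is an anti-automorphism. By \cite{vig2}, $\cH$ is a finite module over a finitely generated central subalgebra. Hence it is noetherian, and its simple modules are finite-dimensional.

For $X\subset\Omega$, let $\cH_X$ be the span of the $\T_w$ with $w\in\tW_\aff\widetilde{X}$. This is a subalgebra when $X$ is a subgroup, and we put $\cH_\aff := \cH_{\{1\}}$. All facets $\cF$ are assumed to lie in $\overline{C}$. Let $S_\cF\subset S$ be the set of reflections fixing $\cF$, let $W_\cF$ be the group they generate, and let $\cH_\cF$ be the span of the $\T_w$ with $w\in\tW_\cF$. The sets $S_\cF$ are exactly the subsets of $S$ generating a finite group. Minimal coset representatives show that $\cH$, $\cH_\aff$, and $\cH_{\cF'}$ for $\cF'\subset\overline{\cF}$ are free over $\cH_\cF$ on either side.

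For a character $\xi:Z_\kappa\to k^\times$, let $e_\xi\in k[Z_\kappa]$ be its idempotent, and put
$$S_\xi := \{s\in S : \xi(c_{\hs})\neq0\}.$$
Every $s\in S_\xi$ fixes $\xi$, because \eqref{cs} gives $(z\hs z^{-1}\hs^{-1})c_{\hs} = c_{\hs}$ for $z\in Z_\kappa$. A character $\chi$ of $\cH_\aff$ is determined by its \emph{parameter} $(\xi,J)$, where $\xi = \chi|_{Z_\kappa}$ and $J = \{s\in S:\chi(\T_{\hs})\neq0\}$. Indeed, $\chi(\T_{\hs}) = \xi(c_{\hs})$ for $s\in J$. In particular $J\subset S_\xi$.

\section{Preliminary results}\label{prelim}

The first lemma is well known.

\begin{lemma}\label{frob}
The algebra $\cH_\cF$ is Frobenius. Consequently, projective and injective $\cH_\cF$-modules coincide, and an $\cH$-module of finite projective dimension is projective over $\cH_\cF$.
\end{lemma}

\begin{proof}
Let $w_\cF\in\tW_\cF$ lift the longest element of $W_\cF$. Given $0\neq h\in\cH_\cF$, choose $w$ of maximal length in its support and put $v = w^{-1}w_\cF$. A product $\T_{w'}\T_v$ either equals $\T_{w'v}$ or involves only elements of length less than $\ell(w')+\ell(v)$. So the coefficient of $\T_{w_\cF}$ in $h\T_v$ is the coefficient of $\T_w$ in $h$, which is nonzero. The coefficient of $\T_{w_\cF}$ is therefore a Frobenius form. For the last claim, restriction to $\cH_\cF$ preserves projective resolutions, and a finite resolution by injective modules splits.
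\end{proof}

The next lemma extends computations in \cite{norton} and \cite[\S 7]{koziol}.

\begin{lemma}\label{char}
Let $\chi$ be a character of $\cH_\aff$ with parameter $(\xi,J)$. Then $\chi|_{\cH_\cF}$ is projective if and only if $S_\cF\subset S_\xi$ and each element of $A := S_\cF\cap J$ commutes with each element of $B := S_\cF\smallsetminus J$.
\end{lemma}

\begin{proof}
Projectivity means that there is $h\in\cH_\cF$ with $\chi(h)\neq0$ and $hx = \chi(x)h$ for all $x\in\cH_\cF$.

Assume that the two conditions hold. Then $e_\xi$ is central in $\cH_\cF$. For $s\in A$ and $t\in B$, write $\hs\,\hatt\,\hs^{-1} = z\hatt$ with $z\in Z_\kappa$. By \eqref{cs} we have $\xi(z)\xi(c_{\hatt}) = \xi(c_{\hatt})$. Thus $\xi(z)=1$, and $e_\xi\T_{\hs}$ commutes with $e_\xi\T_{\hatt}$. Let $w_A,w_B$ lift the longest elements of $\langle A\rangle$ and $\langle B\rangle$, and put
$$h := e_\xi\T_{w_A}\T^*_{w_B} = e_\xi\T^*_{w_B}\T_{w_A}.$$
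Then $\chi(h)\neq0$, $h\T_{\hatt}=0$ for $t\in B$, and $h\T^*_{\hs}=0$ for $s\in A$. So $h$ has the required properties.

For the converse, projectivity is preserved when $S_\cF$ is replaced by a subset, so there are two cases to exclude. Suppose $hx=\chi(x)h$ for all $x$, and write $h = \sum_{w\in W_\cF}h_w\T_{\hw}$ with $h_w\in k[Z_\kappa]$ and $\widehat{1}=1$. We show that $\chi(h)=0$.

If $S_\cF = \{s\}$ with $s\notin S_\xi$, then $h\T_{\hs}=0$ gives $h_1 = -h_sc_{\hs}$. Hence $\chi(h) = \xi(h_1) = 0$.

Suppose $S_\cF = \{s,t\}$ with $s\notin J$, $t\in J$ and $st\neq ts$. Since $h\in\cH_\cF\T_{\hatt}$, we have $h_w=0$ unless $\ell(wt)<\ell(w)$. In particular $h_1=h_{ts}=0$. The $ts$-component of the equation $h\T_{\hs}=0$ now gives $h_t=0$. As $\chi(\T_{\hw})=0$ for $w\notin\{1,t\}$, we get $\chi(h)=0$.
\end{proof}

\section{Resolutions and spectral sequences}\label{resns}

Let $\uu$ be an $\cH_\aff$-module. The incidence numbers of the polytope $\overline{C}$ and the natural surjections define a complex
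\begin{equation}\label{resn}
0\longrightarrow\bigoplus_{\dim\cF=r}\uu\otimes_{\cH_\cF}\cH_\aff\longrightarrow\cdots\longrightarrow\bigoplus_{\dim\cF=0}\uu\otimes_{\cH_\cF}\cH_\aff\longrightarrow\uu\longrightarrow0.
\end{equation}
This is the resolution of \cite[Thm.~3.12]{os}, in the form given in \cite[Rmk.~4.1]{koziol}. Those references assume that $G$ is split, so we include a proof.

\begin{lemma}\label{exact}
The complex \eqref{resn} is exact. If $\vv$ is an $\cH_\aff$-module which is projective over every $\cH_\cF$, then $\Ext^*_{\cH_\aff}(\uu,\vv)$ is the cohomology of the induced complex with terms $\bigoplus_{\dim\cF=j}\Hom_{\cH_\cF}(\uu,\vv)$, $0\leq j\leq r$.
\end{lemma}

\begin{proof}
For $w\in W_\aff$ put $D(w) := \{s\in S:\ell(sw)<\ell(w)\}$. Then $\uu\otimes_{\cH_\cF}\cH_\aff$ is the direct sum of the spaces $\uu\otimes\T_{\hw}$ over those $w$ with $D(w)\cap S_\cF=\emptyset$. Filter the unaugmented complex by $\ell(w)$. The associated graded complex is the sum over $w$ of the cellular chain complexes of the pairs $(\overline{C},C_w)$ with coefficients in $\uu$, where $C_w$ is the union of the closed faces fixed by some element of $D(w)$. For $w=1$ we obtain a resolution of $\uu$. For $w\neq1$ the nonempty set $D(w)$ generates a finite group, so it has a common fixed point in $\overline{C}$. Then $C_w$ is star-shaped and the pair is acyclic. This proves exactness.

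By Lemma \ref{frob}, $\Ext^i_{\cH_\aff}(\uu\otimes_{\cH_\cF}\cH_\aff,\vv) = \Ext^i_{\cH_\cF}(\uu,\vv)=0$ for $i>0$. The second claim follows.
\end{proof}

Let $\Gamma$ be a subgroup of $\Omega$, and let $\uu,\vv$ be $\cH_\Gamma$-modules. Then $\Gamma$ acts on $\Hom_{\cH_\aff}(\uu,\vv)$ by $(f\cdot\gamma)(u) = f(u\T_{\widehat\gamma}^{-1})\T_{\widehat\gamma}$, with invariants $\Hom_{\cH_\Gamma}(\uu,\vv)$. This $\Gamma$-module is coinduced when $\uu$ is free. As in \cite{abe:ext}, we obtain a Hochschild--Serre spectral sequence
\begin{equation}\label{hs}
E_2^{i,j} = H^i\big(\Gamma,\Ext^j_{\cH_\aff}(\uu,\vv)\big)\Longrightarrow\Ext^{i+j}_{\cH_\Gamma}(\uu,\vv).
\end{equation}

For split groups, part (1) below is \cite[Thm.~3.14]{os}. The trace argument in part (2) is modelled on \cite[\S 6]{os}.

\begin{propn}\label{gor}
\begin{enumerate}
\item The algebra $\cH$ has self-injective dimension at most $d$ on both sides. For every $\cH$-module $\uu$, the conditions $\pd_\cH(\uu)<\infty$, $\id_\cH(\uu)<\infty$ and $\pd_\cH(\uu)\leq d$ are equivalent.
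\item If $\uu\neq0$ is finite-dimensional, then $\Ext^d_\cH(\uu,\cH)\neq0$. Hence $\pd_\cH(\uu)\in\{d,\infty\}$.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Take $\Gamma=\Omega$ and $\vv=\cH$ in \eqref{hs}. By Lemma \ref{exact}, $Y^j := \Ext^j_{\cH_\aff}(\uu,\cH)$ vanishes for $j>r$. The finite decomposition $\cH = \bigoplus_{\omega\in\Omega_\tor}\cH_{\omega\Omega_\free}$ shows that $Y^j$ is free over $k[\Omega_\tor]$. Hence $E_2^{i,j} = H^i(\Omega_\free,(Y^j)^{\Omega_\tor})$, which vanishes for $i>d-r$. So $\Ext^n_\cH(\uu,\cH)=0$ for all $\uu$ and all $n>d$. The anti-automorphism of $\cH$ gives the same bound on the left. The stated equivalences hold over every noetherian ring with these bounds \cite[Thm.~9.1.10]{ej}.

(2) By the above, $\Ext^d_\cH(\uu,\cH) = E_2^{d-r,r}$. Since $\uu$ is finite-dimensional, Lemma \ref{exact} gives $Y^r = \bigoplus_{\omega\in\Omega}\Ext^r_{\cH_\aff}(\uu,\cH_{\{\omega\}})$. This is the free $k[\Omega]$-module on $Y := \Ext^r_{\cH_\aff}(\uu,\cH_\aff)$, so $E_2^{d-r,r}\cong Y$. By the same lemma, $Y$ is the quotient of $\Hom_{k[Z_\kappa]}(\uu,\cH_\aff)$ by the span of those maps which commute with $\T_{\hs}$ for some $s\in S$.

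Choose a character $\xi$ and $0\neq u_0\in\uu e_\xi$. Define a linear form on $\Hom_{k[Z_\kappa]}(\uu,\cH_\aff)$ by
$$\theta(\phi) := \operatorname{trace}\big(\uu\to\uu,\ u\mapsto u_0\,\iota(\phi(u))\big).$$
If $l$ is a linear form on $\uu$ and $\phi(u) = l(ue_\xi)e_\xi$, then $\theta(\phi)=l(u_0)$. So $\theta\neq0$.

Suppose that $\phi$ commutes with $\T_{\hs}$. Let $X$ be the span of the $\T_w$ with $w\in\tW_\aff$ and $\ell(w\hs)>\ell(w)$. There are unique linear maps $a,b:\uu\to X$ with $\phi(u) = a(u)+b(u)\T^*_{\hs}$. From
$$\phi(u\T_{\hs}) = a(u)\T_{\hs} = a(u)c_{\hs}+a(u)\T^*_{\hs}$$
we get $a(u) = b(u\T_{\hs})$. Put $f(u) := u_0\,\iota(b(u))$. Since $\iota(\T^*_{\hs}) = -\T_{\hs}$, we have $u_0\,\iota(\phi(u)) = f(u\T_{\hs})-f(u)\T_{\hs}$. This is a commutator of endomorphisms of $\uu$, so $\theta(\phi)=0$. Therefore $Y\neq0$.
\end{proof}

The following terminology allows us to prove Theorems A and B together. Let $\vv$ be a finite-dimensional $\cH$-module. We say that $\vv$ has \emph{growth $\leq0$} if $\id_\cH(\vv)<\infty$. For $\rho\geq1$, we say that $\vv$ has \emph{growth $\leq\rho$} if $\dim\Ext^n_\cH(\uu,\vv) = O(n^{\rho-1})$ for every finite-dimensional $\uu$. If two terms of a short exact sequence have growth $\leq\rho$, then so does the third.

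\section{Simple modules}\label{simple}

We state the four parts of the classification that we use. They hold for arbitrary $G$, and are also collected in \cite[\S 2]{abe:ext}. Let $P$ be a parabolic subgroup with Levi factor $M$.

\smallskip\noindent\textbf{(S1) Supersingular modules} \cite[Thm.~6.18]{vig3}. Let $\nn$ be a simple supersingular $\cH_M$-module. Then $\nn$ contains a character $\chi$ of $\cH_{M,\aff}$ whose parameter $(\xi,J)$ is such that $J$ and $S_{M,\xi}\smallsetminus J$ both generate finite groups. If $\nn^\chi$ is the $\chi$-eigenspace and $\Omega_{M,\chi}\subset\Omega_M$ is the stabilizer of $\chi$, then
$$\nn = \bigoplus_{\omega\in\Omega_M/\Omega_{M,\chi}}\nn^\chi\,\T^M_{\widehat\omega}.$$

\smallskip\noindent\textbf{(S2) Coinduction} \cite[Lems.~4.6, 4.10]{abe}, \cite[Thm.~1.4]{vig5}. An element of $\tW_M$ with image $\lambda w\in\Lambda\rtimes W_{\Pi_M}$ is \emph{$M$-negative} if $\alpha(\nu(\lambda))\geq0$ for all $\alpha\in\Phi^+\smallsetminus\Phi_M$. The $\T^{M,*}_y$ with $y$ $M$-negative span a subalgebra $\cH_M^-$ of $\cH_M$, and $\T_y^{M,*}\mapsto\T^*_y$ is an algebra embedding $\cH_M^-\to\cH$. For an $\cH_M$-module $\vv$ put
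$$I_M(\vv) := \Hom_{\cH_M^-}(\cH,\vv),\qquad(\varphi h)(h') := \varphi(hh').$$
Let $W_0^M$ be the set of minimal representatives of $W_0/W_{\Pi_M}$. Then
\begin{equation}\label{coords}
I_M(\vv)\longrightarrow\bigoplus_{w\in W_0^M}\vv,\qquad\varphi\longmapsto(\varphi(\T_{\hw}))_w
\end{equation}
is bijective. Let $\mu_M\in\widetilde\Lambda$ be central in $\tW_M$, with $\alpha(\nu(\mu_M))>0$ for all $\alpha\in\Phi^+\smallsetminus\Phi_M$. Then $\cH_M$ is the localization of $\cH_M^-$ at the central element $\T^{M,*}_{\mu_M}$. So $I_M$ is exact, and has the exact left adjoint $L_M := -\otimes_{\cH_M^-}\cH_M$. Both functors preserve finite-dimensionality.

\smallskip\noindent\textbf{(S3) Extension} \cite[Prop.~4.16]{abe}, \cite[Thm.~3.6]{ahv}. Let $\Pi_\nn$ be the set of $\alpha\in\Pi$ orthogonal to $\Pi_M$ such that $\T^M_\lambda$ acts trivially on $\nn$ for all $\lambda\in\widetilde\Lambda\cap\cW_{\{\alpha\}}$. Let $P(\nn)$ and $M(\nn)$ be the parabolic and Levi subgroups corresponding to $\Pi_M\sqcup\Pi_\nn$. Let $L$ be a Levi subgroup with $\Pi_L = \Pi_M\sqcup\Theta$ and $\Theta\subset\Pi_\nn$. There is a unique $\cH_L$-module $\nn^{e_L}$ with underlying space $\nn$ on which $\T_w^{L,*}$ acts as $\T_w^{M,*}$ for $w\in\tW_M$, and as the identity for $w\in\cW_\Theta$.

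\smallskip\noindent\textbf{(S4) Classification} \cite[Thm.~1.1]{abe}. Let $P\subset Q\subset P(\nn)$, and let $L$ be the Levi factor of $Q$. Suppose first that $P(\nn)=G$. For $L\subset L'$ we have $I_{L'}(\nn^{e_{L'}})\subset I_L(\nn^{e_L})\subset I_M(\nn)$ inside $\Hom_k(\cH,\nn)$, and one sets
$$I(P,\nn,Q) := I_L(\nn^{e_L})\Big/\sum_{L'\supsetneq L}I_{L'}(\nn^{e_{L'}}).$$
In general, one performs this construction in $M(\nn)$ and applies $I_{M(\nn)}$. The modules $I(P,\nn,Q)$ are simple, and each simple $\cH$-module arises from a unique triple up to isomorphism.

\medskip

From now on we fix $P$, $M$, $\nn$, $\chi$ and $(\xi,J)$ as in (S1). Let $\Lambda_\xi$ be the stabilizer of $\xi$ in $\Lambda$. For $\alpha\in\Pi_\nn$, the element $\alpha^\vee\in\Lambda$ has length zero in $W_M$, and it has a lift acting trivially on $\nn$. Hence
\begin{equation}\label{contain}
\bbZ\Pi_\nn^\vee\subset\Omega_{M,\chi}\cap\Lambda_\xi ,
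\end{equation}
and we may define
$$\pi_1(\nn) := \Lambda_\xi/\bbZ\Pi_\nn^\vee,\qquad\rho(\nn) := \dim_{\bbF_p}\pi_1(\nn)[p].$$
The conditions of Theorem A now read:
\begin{itemize}
\item[(a)] $\Phi_M$ is of type $A_1\times\cdots\times A_1$ (or is empty);
\item[(b)] $S_{M,\xi}=S_M$;
\item[(c)] $\rho(\nn)=0$.
\end{itemize}
The possible choices of $\chi$ form one $\Omega_M$-orbit, so (b) does not depend on the choice. If (b) holds, then $W_{M,\aff}$ fixes $\xi$. The possible $\xi$ then form one orbit of the abelian group $\Lambda$, so $\pi_1(\nn)$ does not depend on the choice either.

\section{Steinberg representations of finite Weyl groups}\label{steinberg}

This section concerns only the root system $\Phi$ and its alcove $C$. It will later be applied to a union of components of $\Phi$. Write $\Fun(X)$ for the space of $k$-valued functions on a set $X$. For $\Theta\subset\Pi$ set
$$\St_\Theta := \Fun(W_0/W_\Theta)\Big/\sum_{\Theta'\supsetneq\Theta}\Fun(W_0/W_{\Theta'}),$$
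with the action $(f\cdot g)(w) = f(gw)$ of $W_0$. Let $X_\Theta^\bullet$ be the complex with terms
$$X_\Theta^{-i} := \bigoplus_{\Theta\subset\Theta'\subset\Pi,\ |\Theta'\smallsetminus\Theta|=i}\Fun(W_0/W_{\Theta'}),$$
whose differential is given by the inclusions with the usual signs. For $w\in W_0$ put $A(w) := \{\alpha\in\Pi:w\alpha\in\Phi^+\}$. Thus $w$ is minimal in $wW_\Theta$ if and only if $\Theta\subset A(w)$. If $w_\Theta$ denotes the longest element of $W_\Theta$, then
\begin{equation}\label{longest}
A(w_\Pi w_\Theta)=\Theta\qquad\text{and}\qquad w_\Pi w_\Theta(\Theta)\subset\Pi.
\end{equation}
The following lemma is classical \cite{solomon,bjorner}.

\begin{lemma}\label{solomon}
The complex $X^\bullet_\Theta$ is a resolution of $\St_\Theta$, and $\St_\Theta\neq0$.
\end{lemma}

\begin{proof}
The dual complex has a basis of cosets $wW_{\Theta'}$ indexed by the pairs $(w,\Theta')$ with $\Theta\subset\Theta'\subset A(w)$. Filter it by $\ell(w)$. The graded piece belonging to $w$ is the augmented cochain complex of the simplex with vertex set $A(w)\smallsetminus\Theta$. It is acyclic unless $A(w)=\Theta$, in which case it is $k$ in degree $0$. By \eqref{longest} this case occurs.
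\end{proof}

Let $E$ be a group acting on $V$, not necessarily faithfully. We say that $E$ acts by \emph{alcove symmetries} if every $g\in E$ preserves $C$ and acts as $v\mapsto\overline{g}v+\lambda_g$, with $\overline{g}\in W_0$ and $\lambda_g$ a coweight. Then $E$ acts on $W_0/W_\Theta$ and on $\St_\Theta$ through $g\mapsto\overline{g}$.

\begin{lemma}\label{euler}
If $E$ acts by alcove symmetries, then for every $\Theta\subset\Pi$ the integer
$$\sum_{\Theta\subset\Theta'\subset\Pi}(-1)^{|\Theta'|}\,\big|(W_0/W_{\Theta'})^E\big|$$
is nonzero.
\end{lemma}

The set $K$ in the proof, and its relation to fixed points on the alcove, are familiar from the work of Borel, Friedman and Morgan \cite{bfm}.

\begin{proof}
For $\Sigma\subset\Pi$, let $V_\Sigma$ be the real span of $\Sigma^\vee$, and let $V^\Sigma$ be the common kernel of the roots in $\Sigma$. Let $U$ be the subspace fixed by all $\overline{g}$. Since $W_\Sigma$ is the pointwise stabilizer of $V^\Sigma$, the coset $wW_\Sigma$ is fixed by $E$ if and only if $wV^\Sigma\subset U$. The barycenter $b$ of $C$ is fixed by $E$, so the fixed points of $E$ on $V$ form the affine space $b+U$. Let $K\subset\Pi$ be the smallest subset such that $\lambda_g\in V_K+\bbZ\Pi^\vee$ for all $g\in E$. We will use repeatedly that $W_0$ acts trivially on coweights modulo $\bbZ\Pi^\vee$.

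\emph{Step 1: if $wV^\Sigma\subset U$, then $K\subset\Sigma$.} For $g\in E$ we have $w^{-1}\overline{g}w\in W_\Sigma$ and $\lambda_g = b-\overline{g}b$. Therefore
$$w^{-1}\lambda_g = (1-w^{-1}\overline{g}w)(w^{-1}b)\in V_\Sigma ,$$
and so $\lambda_g\in V_\Sigma+\bbZ\Pi^\vee$.

\emph{Step 2: $\dim V^K\leq\dim U$.} Let $b_K\in V_K$ be the barycenter of an alcove of $\Phi_K$, and let $y\in b_K+V^K$. Given $g\in E$, choose $\mu\in V_K\cap(\lambda_g+\bbZ\Pi^\vee)$. Translation by the coweight $\mu$ permutes the alcoves of $\Phi_K$, so $b_K+\mu = vb_K$ for some $v\in\bbZ K^\vee\rtimes W_K$. Then $y+\mu = vy$, and hence
$$gy = \overline{g}(y+\overline{g}^{-1}\lambda_g)\in W_\aff(y+\mu) = W_\aff\,y.$$
As $g$ normalizes $W_\aff$, it preserves the orbit $W_\aff\,y$. It also preserves $\overline{C}$, so it fixes the unique point of that orbit in $\overline{C}$. Thus $b_K+V^K$ is covered by the countably many $W_\aff$-translates of $b+U$. It therefore lies in one of them, which proves the inequality.

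\emph{Step 3: the fixed cosets.} The pointwise stabilizer of $U$ in $W_0$ is a parabolic subgroup containing every $\overline{g}$, so its fixed space is $U$. Hence $U = w_1V^\Sigma$ for some $w_1$ and $\Sigma$, and Steps 1 and 2 force $\Sigma=K$. For any $\Theta'\subset\Pi$, multiplication by $w_1^{-1}$ now identifies $(W_0/W_{\Theta'})^E$ with the set of cosets $uW_{\Theta'}$ such that $uV^{\Theta'}\subset V^K$, that is, $K\subset u\Phi_{\Theta'}$. By Step 1, such a coset exists only if $K\subset\Theta'$. Taking $\Theta'=u^{-1}K$, we find that
\begin{equation}\label{selfopp}
u^{-1}K\subset\Pi\quad\Longrightarrow\quad u\in R := \{w\in W_0:wK=K\}.
\end{equation}
Suppose that $K\subset u\Phi_{\Theta'}$ and that $u$ is minimal in its coset. Each $\alpha\in K$ is then a sum of positive roots from $u\Theta'$. Being simple, $\alpha$ lies in $u\Theta'$. So $u\in R$ by \eqref{selfopp}. We conclude that
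$$\big|(W_0/W_{\Theta'})^E\big| = \big|\{u\in R:K\subset\Theta'\subset A(u)\}\big|.$$

\emph{Step 4: the sum.} Put $\Sigma := \Theta\cup K$. By Step 3 the sum in the statement equals
$$\sum_{u\in R}\ \sum_{\Sigma\subset\Theta'\subset A(u)}(-1)^{|\Theta'|} = (-1)^{|\Sigma|}\,\big|\{u\in R:A(u)=\Sigma\}\big|.$$
By \eqref{longest}, the element $u = w_\Pi w_\Sigma$ satisfies $A(u)=\Sigma$ and $uK\subset\Pi$. By \eqref{selfopp}, $u^{-1}$ lies in the group $R$, and hence so does $u$.
\end{proof}

Now let $E$ be an elementary abelian $p$-group of rank $\rho\geq1$. The Bocksteins $\beta(x)\in H^2(E,\bbF_p)$ of the elements $x\in\Hom(E,\bbF_p)$ generate a polynomial subalgebra $\cS_E\subset H^*(E,k)$ in $\rho$ variables, over which $H^*(E,k)$ is free. The next proof is the localization argument of Borel and Quillen \cite{quillen}.

\begin{propn}\label{faithful}
If $E$ acts by alcove symmetries, then $H^*(E,\St_\Theta)$ is a faithful $\cS_E$-module for every $\Theta\subset\Pi$.
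\end{propn}

\begin{proof}
The class $\epsilon := \prod_{x\neq0}\beta(x)\in\cS_E$ is nonzero, and it restricts to zero on every proper subgroup $E'$. By Shapiro's lemma it annihilates $H^*(E,\Fun(E/E'))$.

Restricting functions to the $E$-fixed cosets gives a surjection from $X_\Theta^\bullet$ onto a complex $Y^\bullet$ with trivial $E$-action. The kernel is a bounded complex of sums of modules $\Fun(E/E')$ with $E'\neq E$. Its hypercohomology therefore vanishes once $\epsilon$ is inverted. Using Lemma \ref{solomon}, we obtain
$$H^*(E,\St_\Theta)[\epsilon^{-1}]\cong\mathbb{H}^*(E,Y^\bullet)[\epsilon^{-1}]\cong H^*(E,k)[\epsilon^{-1}]\otimes_kH^*(Y^\bullet).$$
By Lemma \ref{euler}, $Y^\bullet$ has nonzero Euler characteristic. So the right-hand side is a nonzero free module over the domain $\cS_E[\epsilon^{-1}]$.
\end{proof}

\section{Supersingular modules and their extensions}\label{ssing}

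Assume for the moment that $P(\nn)=G$, and write $\ee := \nn^{e_G}$. The orthogonal decomposition $\Pi=\Pi_M\sqcup\Pi_\nn$ gives decompositions
$$V=V_1\times V_2,\qquad C=C_1\times C_2,\qquad S=S_M\sqcup S_2,\qquad\ell=\ell_1+\ell_2.$$
The group $\tW$ acts on each $V_i$, and $\ell_i(w)$ counts the walls of $V_i$ separating $C_i$ from $wC_i$. Put $W_2:=W_{\Pi_\nn}$ and $\cW_2:=\cW_{\Pi_\nn}$. For $g\in\tW$, let $\overline{g}\in W_2$ be the linear part of its action on $V_2$. Then $\tW_M = \{g:\overline{g}=1\}$, and $\ell_1$ restricts to the length function of $\tW_M$. Since $\cW_2$ acts trivially on $V_1$, we have
\begin{equation}\label{len1}
\ell(gn)=\ell(ng)=\ell(g)+\ell(n)\qquad\text{if }\ell_2(g)=0\text{ and }n\in\cW_2.
\end{equation}
The group $\tW_{M,\aff}$ acts trivially on $V_2$, so its elements are $M$-negative. By (S2), $\cH_{M,\aff}$ is a subalgebra of $\cH_\aff$. In particular, for $s\in S_M$ the element $c_{\hs}$ is the same for $M$ and for $G$.

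Let $\Gamma$ be the image of $\Omega_{M,\chi}$ under the surjection $\Omega_M\cong\Lambda/\bbZ\Pi_M^\vee\to\Lambda/\bbZ\Pi^\vee\cong\Omega$.

\begin{lemma}\label{ext}
Assume $P(\nn)=G$.
\begin{enumerate}
\item The algebra $\cH_\aff$ acts on the subspace $\nn^\chi\subset\ee$ by a character with parameter $(\xi,J)$, and $S_\xi = S_{M,\xi}\sqcup S_2$.
\item The space $\nn^\chi$ is a simple $\cH_\Gamma$-module and a direct summand of $\ee|_{\cH_\Gamma}$. Moreover $\ee\cong\Hom_{\cH_\Gamma}(\cH,\nn^\chi)$.
\item Every elementary abelian $p$-subgroup $E$ of $\widetilde\Gamma$ acts trivially on $\nn^\chi$.
\item If \textup{(a)} and \textup{(b)} hold, then $\Gamma_\tor\cong\pi_1(\nn)_\tor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S3), the subalgebra $\cH_{M,\aff}$ acts on $\ee$ as it does on $\nn$. For $s\in S_2$ choose $\hs\in\cW_2$. Then $\T^*_{\hs}$ acts as $1$. Since $\T_{\hs}\T^*_{\hs}=0$, the element $\T_{\hs}$ acts as $0$, and so $c_{\hs}$ acts as $-1$.

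(2) Let $\omega\in\tOmega$, and choose $n\in\cW_2$ with $y:=n\omega\in\tW_M$. Then $\ell_1(y)=0$, so $y\in\tOmega_M$, and $y$ and $\omega$ have the same image in $\Omega$. By \eqref{len1} we have $\T^*_y=\T^*_n\T_\omega$, so $\T_\omega$ acts on $\ee$ as $\T_y^M$. By \eqref{contain}, the kernel of $\Omega_M\to\Omega$ lies in $\Omega_{M,\chi}$. Thus (S1) becomes
$$\ee=\bigoplus_{\omega\in\Omega/\Gamma}\nn^\chi\,\T_{\widehat\omega},$$
and each summand is stable under $\cH_\Gamma$. The module $\ee=I(P,\nn,G)$ is simple, so $\nn^\chi$ is simple over $\cH_\Gamma$. The projection onto $\nn^\chi$ induces a nonzero map $\ee\to\Hom_{\cH_\Gamma}(\cH,\nn^\chi)$. It is injective by simplicity, and the two sides have the same dimension.

(3) By (1) and (2), $\nn^\chi$ is an irreducible representation of $\widetilde\Gamma$. Let $g\in E$ and $\gamma\in\widetilde\Gamma$. Their commutator lies in $Z_\kappa$, so $\gamma g\gamma^{-1}$ acts as $ag$ for some $a\in k^\times$. Taking $p$-th powers gives $a^p=1$, so $a=1$. By Schur's lemma $g$ acts by a scalar, which is again a $p$-th root of unity.

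(4) By (a), $S_M$ is a union of pairs indexed by $\alpha\in\Pi_M$, namely the reflections in $\alpha=0$ and $\alpha=1$. Each pair generates an infinite group. By (b) and (S1), $J$ contains exactly one member of each pair. The element of $\Omega_M$ in the class of $\lambda\in\Lambda$ preserves each pair, and it exchanges the two members of the pair indexed by $\alpha$ exactly when $\alpha(\nu(\lambda))$ is odd. It acts on $\xi$ as $\lambda$ does, because $W_{M,\aff}$ fixes $\xi$. So the preimage of $\Omega_{M,\chi}$ in $\Lambda$ is
$$\{\lambda\in\Lambda_\xi:\alpha(\nu(\lambda))\in2\bbZ\text{ for all }\alpha\in\Pi_M\} = \bbZ\Pi_M^\vee\oplus\Lambda_\xi^0,$$
where $\Lambda_\xi^0 := \{\lambda\in\Lambda_\xi:\alpha(\nu(\lambda))=0\text{ for all }\alpha\in\Pi_M\}$. Hence $\Gamma\cong\Lambda^0_\xi/\bbZ\Pi_\nn^\vee$. This is a subgroup of $\pi_1(\nn)$ with torsion-free quotient.
\end{proof}

We now drop the assumption $P(\nn)=G$.

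\begin{propn}\label{upper}
Assume \textup{(a)} and \textup{(b)}, and let $M\subset L\subset M(\nn)$. Then the $\cH_L$-module $\nn^{e_L}$ has growth $\leq\rho(\nn)$.
\end{propn}

\begin{proof}
Replacing $G$ by $L$ replaces $\Pi_\nn$ by the subset $\Theta=\Pi_L\smallsetminus\Pi_M$. The map $\Lambda_\xi/\bbZ\Theta^\vee\to\Lambda_\xi/\bbZ\Pi_\nn^\vee$ has torsion-free kernel, so this does not increase $\rho(\nn)$. We may thus assume $L=G$. Put $\rho:=\rho(\nn)$.

By Lemma \ref{ext}(2) and \eqref{hs}, for every $\cH$-module $\uu$ there is a spectral sequence
$$H^i\big(\Gamma,\Ext^j_{\cH_\aff}(\uu,\nn^\chi)\big)\Longrightarrow\Ext^{i+j}_{\cH_\Gamma}(\uu,\nn^\chi) = \Ext^{i+j}_\cH(\uu,\ee).$$
By (b) and Lemma \ref{ext}(1), we have $S_\xi=S$ and $J\subset S_M$. By (a), an element of $S_\cF\cap S_M$ commutes with all of $S_\cF$. So Lemma \ref{char} shows that $\nn^\chi$ is projective over every $\cH_\cF$. By Lemma \ref{exact}, $\Ext^j_{\cH_\aff}(\uu,\nn^\chi)$ vanishes for $j>r$, and it is finite-dimensional if $\uu$ is.

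By Lemma \ref{ext}(4), $\Gamma$ is the product of a lattice, a finite group of order prime to $p$, and $\rho$ cyclic $p$-groups. Take the tensor product of the standard resolutions for these factors. This is a projective resolution of the $k[\Gamma]$-module $k$. It is finite if $\rho=0$, and otherwise its $i$-th term is generated by $O(i^{\rho-1})$ elements. The claim follows.
\end{proof}

\section{Parabolic coinduction}\label{coind}

The first lemma follows \cite[Lem.~8.1]{koziol}; see also \cite{abe:ext,dupre}.

\begin{lemma}\label{transfer}
Let $L$ be a Levi subgroup and $\vv$ a finite-dimensional $\cH_L$-module.
\begin{enumerate}
\item If $\vv$ has growth $\leq\rho$, then so does $I_L(\vv)$.
\item If $\id_\cH(I_L(\vv))<\infty$, then $\id_{\cH_L}(\vv)<\infty$.
\item The functor $I_L$ induces an injective map of algebras $\Ext^*_{\cH_L}(\vv,\vv)\to\Ext^*_\cH(I_L(\vv),I_L(\vv))$.
\end{enumerate}
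\end{lemma}

\begin{proof}
The adjoint functors $L_L$ and $I_L$ are exact, so $\Ext^n_\cH(\uu,I_L(\vv))\cong\Ext^n_{\cH_L}(L_L(\uu),\vv)$. This gives (1). Parts (2) and (3) follow once we know that $L_L\circ I_L$ is isomorphic to the identity.

Put $\mu:=\mu_L$. For $\alpha\in\Pi_L$, the element $\T^*_\mu$ commutes with $\T_{\hs_\alpha}$, since the latter lies in the image of $\cH_L^-$. For $\alpha\in\Pi\smallsetminus\Pi_L$, the wall $\alpha=\alpha(\nu(\mu))$ separates $C$ from $\mu C$. Hence $\ell(\mu\hs_\alpha)<\ell(\mu)$ and $\T^*_\mu\T_{\hs_\alpha}=0$. A reduced word for $1\neq w\in W_0^L$ contains a letter of the second kind, so $\T^*_\mu\T_{\hw}=0$. Now let $\vv'$ be any $\cH_L$-module. By \eqref{coords}, the $\cH_L^-$-linear map $I_L(\vv')\to\vv'$, $\varphi\mapsto\varphi(1)$, is surjective and its kernel is killed by $\T^*_\mu$. It therefore becomes an isomorphism after localization.
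\end{proof}

The next lemma is a variant, for coinduced modules, of the tensor product description of generalized Steinberg modules in \cite{ahv}. We keep the notation of Section \ref{ssing}, and form $\St_\Theta$ for the root system $\Phi_{\Pi_\nn}$, whose Weyl group is $W_2$.

\begin{lemma}\label{tensor}
Assume $P(\nn)=G$, and let $Q$ correspond to $\Pi_M\sqcup\Theta$. There is a linear isomorphism $I(P,\nn,Q)\cong\ee\otimes_k\St_\Theta$ under which $\T^*_g$ acts as $\T_g^*\otimes\overline{g}$ for every $g\in\tW$ with $\ell_2(g)=0$.
\end{lemma}

\begin{proof}
We have $W_0^M=W_2$. For $w\in W_2$ choose a lift $n_w\in\cW_2$, and for $\varphi\in I_M(\nn)$ put $f_\varphi(w):=\varphi(\T^*_{n_w})$. This does not depend on the lift, since $Z_\kappa\cap\cW_2$ acts trivially on $\nn$. As $\T^*_{n_w}-\T_{n_w}$ lies in $\sum_{v<w}\T_{n_v}k[Z_\kappa]$, \eqref{coords} shows that $\varphi\mapsto f_\varphi$ is an isomorphism $I_M(\nn)\to\ee\otimes\Fun(W_2)$.

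If $y\in\tW_M$ is $M$-negative and $v\in W_2$, then
\begin{equation}\label{len2}
\ell(n_vy)=\ell(v)+\ell(y).
\end{equation}
Indeed, $yC_2$ lies in the dominant Weyl chamber. So no wall separating $C_2$ from $yC_2$ contains the origin, whereas every wall separating $v^{-1}C_2$ from $C_2$ does.

Let $\ell_2(g)=0$ and $w\in W_2$. Choose $\mu\in\widetilde\Lambda\cap\cW_2$ with $\nu(\mu)$ so dominant that both $\mu$ and $y:=n_{\overline{g}w}^{-1}\,g\,n_w\,\mu\in\tW_M$ are $M$-negative. By \eqref{len1} and \eqref{len2},
$$\T^*_g\,\T^*_{n_w}\T^*_\mu = \T^*_{gn_w\mu} = \T^*_{n_{\overline{g}w}}\T^*_y .$$
Letting this identity act on $\ee$, we see that $\T^*_g$ acts as $\T^{M,*}_y$. Now apply $\varphi$ to the same identity. Since $\T^{M,*}_\mu$ acts trivially on $\nn$, we get
$$f_{\varphi\T^*_g}(w) = \varphi(\T^*_g\T^*_{n_w}\T^*_\mu) = f_\varphi(\overline{g}w)\,\T^{M,*}_y = f_\varphi(\overline{g}w)\,\T^*_g .$$
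So $\T^*_g$ acts on $\ee\otimes\Fun(W_2)$ as $\T_g^*\otimes\overline{g}$.

Finally, let $\Pi_{L'}=\Pi_M\sqcup\Theta'$ and $\varphi\in I_{L'}(\nn^{e_{L'}})$. Let $w$ be minimal in $wW_{\Theta'}$, and let $u\in W_{\Theta'}$, with lift $n_u\in\cW_{\Theta'}$. Then
$$f_\varphi(wu)=\varphi(\T^*_{n_w}\T^*_{n_u})=f_\varphi(w)\,\T^{L',*}_{n_u}=f_\varphi(w).$$
So $I_{L'}(\nn^{e_{L'}})$ maps into $\ee\otimes\Fun(W_2/W_{\Theta'})$, and by \eqref{coords} the two spaces have the same dimension. The lemma follows by passing to quotients.
\end{proof}

We can now prove Theorems A and B.

\begin{thm}\label{main}
Let $G$ be any connected reductive group over $F$, and let $\mm=I(P,\nn,Q)$ be a simple $\cH$-module. Put $\rho:=\rho(\nn)$.
\begin{enumerate}
\item If \textup{(a)} or \textup{(b)} fails, then $\pd_\cH(\mm)=\infty$.
\item If \textup{(a)} and \textup{(b)} hold, then $\mm$ has growth $\leq\rho$.
\item If \textup{(a)} and \textup{(b)} hold, then $\Ext^*_\cH(\mm,\mm)$ contains a polynomial algebra on $\rho$ generators of degree $2$.
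\end{enumerate}
Consequently, $\pd_\cH(\mm)=d$ if \textup{(a)}, \textup{(b)} and \textup{(c)} all hold, and $\pd_\cH(\mm)=\infty$ otherwise.
\end{thm}

\begin{proof}
The last sentence follows from (1)--(3) and Proposition \ref{gor}. Replacing $G$ by $M(\nn)$ does not affect (a), (b) or $\rho$. By (S4), Lemma \ref{transfer} and Proposition \ref{gor}(1), we may therefore assume that $P(\nn)=G$. Let $L$ be the Levi factor of $Q$, with $\Pi_L=\Pi_M\sqcup\Theta$.

(1) Suppose $\pd_\cH(\mm)<\infty$, and let $\cF$ be a facet with $S_\cF\subset S_M$. The group $\tW_\cF$ acts trivially on $V_2$. By Lemma \ref{tensor}, $\mm|_{\cH_\cF}$ is a nonzero direct sum of copies of $\ee|_{\cH_\cF}$, so it has the character of Lemma \ref{ext}(1) as a direct summand. By Lemma \ref{frob}, this character is projective over $\cH_\cF$.

Taking $|S_\cF|=1$ in Lemma \ref{char} gives (b). Suppose that $\Phi_M$ has a component of rank at least two, and let $S'\subset S_M$ be the corresponding connected affine diagram. Since $S'$ generates an infinite group, (b) and (S1) show that $S'$ meets both $J$ and its complement. So there are noncommuting elements $t\in S'\cap J$ and $s\in S'\smallsetminus J$. As $|S'|\geq3$, they generate a finite group. Taking $S_\cF=\{s,t\}$ contradicts Lemma \ref{char}. Hence (a) holds.

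(2) We use descending induction on $Q$. By Proposition \ref{upper} and Lemma \ref{transfer}(1), $I_L(\nn^{e_L})$ has growth $\leq\rho$. The kernel of $I_L(\nn^{e_L})\to\mm$ is a quotient of $\bigoplus_{L'\supsetneq L}I_{L'}(\nn^{e_{L'}})$. By repeated use of (S4), its composition factors are of the form $I(P,\nn,Q')$ with $Q'\supsetneq Q$. So the kernel has growth $\leq\rho$ by induction, and therefore so does $\mm$.

(3) We may assume $\rho\geq1$. By Lemma \ref{ext}(4), $\Gamma[p]$ is elementary abelian of rank $\rho$. Let $E$ be a Sylow $p$-subgroup of its preimage in $\widetilde\Gamma$. Since $p\nmid|Z_\kappa|$, the group $E$ maps isomorphically onto $\Gamma[p]\subset\Omega$. It acts on $V_2$ by alcove symmetries, and $k[E]$ is a subalgebra of $\cH$. By Lemma \ref{ext}(2) and (3), $\ee|_E$ has a trivial direct summand. By Lemma \ref{tensor}, $\St_\Theta$ is then a direct summand of $\mm|_E$. Proposition \ref{faithful} shows that $\cS_E$ acts faithfully on $H^*(E,\mm)$.

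The algebra $\cH$ is graded by $\Omega$. So for a $k[\Omega]$-module $X$, the space $\mm\otimes_kX$ is an $\cH$-module, with $\T_w$ acting on $X$ through the image of $w$ in $\Omega$. The exact functor $X\mapsto\mm\otimes X$ gives a map of graded algebras
$$\kappa:H^*(\Omega,k)\longrightarrow\Ext^*_\cH(\mm,\mm).$$
This functor commutes with restriction to $E$. Hence cup product with $y|_E$ on $H^*(E,\mm)=\Ext^*_{k[E]}(k,\mm)$ is Yoneda product with the restriction of $\kappa(y)$.

Let $x_1,\dots,x_\rho$ be a basis of $\Hom(E,\bbF_p)$. The class $\beta(x_i)$ is the reduction of an element of $H^2(E,\bbZ)=\Hom(E,\bbQ/\bbZ)$. Characters of $E$ extend to the abelian group $\Omega$, so there are classes $y_i\in H^2(\Omega,k)$ with $y_i|_E=\beta(x_i)$. If a polynomial $f$ satisfies $\kappa(f(y_1,\dots,y_\rho))=0$, then $f(\beta(x_1),\dots,\beta(x_\rho))$ annihilates $H^*(E,\mm)$, and so $f=0$. Thus the commuting classes $\kappa(y_i)$ are algebraically independent.
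\end{proof}

Abe's comparison of Ext groups between generalized Steinberg modules \cite{abe:ext} gives another way to see that the growth of $\Ext^*_\cH(\mm,\mm)$ is independent of $Q$. The proof above does not use it.

\section{Complements}\label{comp}

\subsection{Split groups}
Suppose that $G$ is split, so that $Z$ is a split torus, and let $k_F$ be the residue field of $F$. Then $\Lambda\cong X_*(Z)$ acts trivially on $Z_\kappa=Z(k_F)$. If $s$ is a reflection in a wall $\alpha=n$, then $c_{\hs}=\sum_{x\in k_F^\times}\T_{\alpha^\vee(x)}$ for a suitable lift $\hs$. Theorem \ref{main} becomes the following statement.

\begin{cor}\label{split}
Let $G$ be split, and let $p$ be arbitrary. Then $I(P,\nn,Q)$ has finite projective dimension if and only if $\Phi_M$ is of type $A_1\times\cdots\times A_1$, the character $\xi\circ\alpha^\vee$ of $k_F^\times$ is trivial for all $\alpha\in\Pi_M$, and $p\nmid|\pi_1(M_{\Pi_\nn})_\tor|$. The projective dimension is then the rank of $G$.
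\end{cor}

The group $\pi_1(M_{\Pi_\nn})_\tor$ embeds in $\pi_1(G)_\tor$, so we recover the classification in \cite[Cor.~8.6]{koziol}. The two groups coincide for the trivial character of $\cH$. Thus the criterion given there is valid for a split group $G$ if and only if $p\nmid|\pi_1(G)_\tor|$. For split semisimple $G$, the resolution of \cite[Thm.~3.12]{os} is a projective resolution of each module in Corollary \ref{split}. This follows from \cite[Rmk.~3.1 and the first assertion of Lem.~4.2]{koziol}, which need no condition on $p$.

\begin{ex}
Let $G=\mathrm{PGL}_n(F)$, and let $n_1,\dots,n_l$ be the block sizes of $M_{\Pi_\nn}$. Then $\pi_1(\nn)=\bbZ^l/\bbZ(n_1,\dots,n_l)$, so (c) fails exactly when $p$ divides every $n_j$. If $\Pi_M\neq\emptyset$, then some $n_j$ equals $1$, because $\Pi_M$ is orthogonal to $\Pi_\nn$. So (c) fails precisely for the simple subquotients of those principal series modules $I_Z(\psi_1\otimes\cdots\otimes\psi_n)$ in which every maximal run of equal consecutive characters $\psi_i$ has length divisible by $p$.
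\end{ex}

\subsection{Nonsplit groups}
For any $G$, the group $\pi_1(\nn)_\tor$ embeds in $\Omega_\tor$. So (c) is automatic if $p\nmid|\Omega_\tor|$, for instance if $G$ is semisimple and simply connected, or is an inner form of $\mathrm{GL}_n$. In general (c) can fail even for supersingular modules, which does not happen for split groups \cite[Thm.~7.7]{koziol}.

\begin{ex}
Let $D$ be a central division algebra of dimension $f^2$ over $F$, with residue field $k_D$, and let $G=\mathrm{GL}_m(D)/F^\times$. Then $\Lambda=\bbZ^m/\bbZ(f,\dots,f)$. Write $\xi=\xi_1\otimes\cdots\otimes\xi_m$, where $\xi_i$ is a character of $k_D^\times$ with $f_i$ conjugates under $\mathrm{Gal}(k_D/k_F)$. Then $\Lambda_\xi=(\bigoplus_if_i\bbZ)/\bbZ(f,\dots,f)$. If $\Pi_\nn=\emptyset$, condition (c) says that $f/f_i$ is prime to $p$ for some $i$.
\end{ex}

\begin{ex}
If $G$ is quasi-split, then $Z$ is a torus and $\Lambda_\xi=\Lambda$, so $\Lambda_\tor$ embeds in every $\pi_1(\nn)$. If $p$ divides $|\Lambda_\tor|$, then no simple $\cH$-module has finite projective dimension. This occurs when $p=2$ and $G$ is the unitary group in $2n+1$ variables of a ramified separable quadratic extension, for which $\Lambda\cong\bbZ^n\times\bbZ/2\bbZ$.
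\end{ex}

\subsection{Iwahori--Hecke modules}
The Iwahori--Hecke algebra of $G$ is the direct factor $\cH':=e_{\mathbf{1}}\cH$ of $\cH$, where $\mathbf{1}$ is the trivial character of $Z_\kappa$. By \eqref{coords}, the characters of $Z_\kappa$ occurring in $I(P,\nn,Q)$ are $W$-conjugate to $\xi$. So the simple $\cH'$-modules are the $I(P,\nn,Q)$ with $\xi=\mathbf{1}$. For these we have $\Lambda_\xi=\Lambda$, and (b) holds because $c_{\hs}$ has augmentation $-1$.

\begin{cor}
For arbitrary $G$ and $p$, a simple $\cH'$-module $I(P,\nn,Q)$ has finite projective dimension if and only if every irreducible component of $\Phi_M$ has rank one and $\Lambda/\bbZ\Pi_\nn^\vee$ has no $p$-torsion. The projective dimension is then the $F$-rank of $G$.
\end{cor}

\end{document}
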